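\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Ricci Flat Graphs of Negative Entropic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite graphs which are Ricci flat in the sense of Chung and Yau, but whose simple random walks have arbitrarily negative entropic Ricci curvature. This answers a question of Kamtue, Liu, M\"unch and Peyerimhoff. The graphs are bipartite and satisfy both the reflexive and the symmetric strengthening of Ricci flatness. The result persists when the logarithmic mean is replaced by any mean vanishing at the boundary. The proof views Ricci flatness as a pairing between paths of length two and pairs of midpoints, and shows that a weighted Markov chain carrying a positive rational pairing of this kind is a quotient of an unweighted Ricci flat graph.
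\end{abstract}

\maketitle

\section{Introduction}
On a closed Riemannian manifold, a lower bound on Ricci curvature can be expressed in three equivalent ways: as a Bochner inequality, as a contraction property of heat flow in transport distance, and as convexity of entropy along transport geodesics \cite{RS}. On a graph these lead to three different notions, namely Bakry-\'Emery curvature, Ollivier curvature \cite{Ollivier}, and the entropic curvature of Erbar and Maas \cite{EM} and Mielke \cite{Mielke}.

The standard combinatorial model for nonnegative curvature is due to Chung and Yau \cite{CY}. Write $N(x)$ for the set of neighbours of a vertex $x$. A $D$-regular graph is \emph{Ricci flat} if, for every vertex $x$, there are maps $\eta_1,\dots,\eta_D$ defined on $\{x\}\cup N(x)$ such that
\begin{enumerate}
\item $\eta_1(u),\dots,\eta_D(u)$ are the $D$ neighbours of $u$, for each $u\in\{x\}\cup N(x)$;
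\item $\{\eta_j(\eta_i x): 1\le j\le D\}=\{\eta_i(\eta_j x):1\le j\le D\}$ for each $i$.
\end{enumerate}
Following \cite{CKKLP}, the graph is called $(R)$-Ricci flat if the maps can be chosen with $\eta_i(\eta_ix)=x$, it is $(S)$-Ricci flat if they can be chosen with $\eta_i(\eta_jx)=\eta_j(\eta_ix)$, and it is $(RS)$-Ricci flat if both can be arranged at once. The hypercube is $(RS)$-Ricci flat. For the first two notions of curvature, the terminology is justified by the following result, see \cite{CKKLP} and the references there.

\begin{thm}
\label{thm:Known}
The simple random walk on a Ricci flat graph has nonnegative Bakry-\'Emery curvature and nonnegative Ollivier curvature.
\end{thm}

For entropic curvature, Erbar and Maas \cite{EM} proved nonnegativity when the walk is generated by a single, globally defined family of commuting maps. This covers Cayley graphs of finite abelian groups. Kamtue, Liu, M\"unch and Peyerimhoff \cite{KLMP} obtained positive lower bounds for such Cayley graphs, and also gave examples of Markov chains on which entropic curvature differs substantially from the other notions. They then asked whether every Ricci flat graph, or at least every $(S)$-Ricci flat graph, has nonnegative entropic curvature \cite[Section 6]{KLMP}. We prove that this is not so, and that no lower bound holds at all.

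\begin{thm}
\label{thm:Main}
For every $K>0$ there is a finite, connected, bipartite, $(RS)$-Ricci flat graph whose simple random walk has entropic curvature less than $-K$.
\end{thm}

The walk here has total jump rate one, so the size of the curvature is not an effect of scaling. We in fact prove Theorem \ref{thm:Main} for the curvature attached to any mean $\theta$ with $\theta(1,0^+)=0$, such as the logarithmic, geometric or harmonic mean. Some such condition is needed, since the arithmetic mean gives Bakry-\'Emery curvature.

The reason behind Theorem \ref{thm:Main} can be described briefly. Ricci flatness at $x$ assigns to each pair $y,z\in N(x)$ a vertex $w$ such that $y$ and $z$ are midpoints of walks from $x$ to $w$. The resulting quadrilaterals are evenly distributed when seen from the corners $x$, $y$ and $z$, but nothing is required at the corner $w$. The known lower bounds on entropic curvature \cite{EM,EMT,FM} sum over quadrilaterals in a way that is symmetric in all four corners. We build a weighted chain which exploits the free corner, and then remove the weights by a general lifting theorem, Theorem \ref{thm:Lift} below.

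\section{Markov Chain Basics}
This section recalls the definition of entropic curvature in the form that we use. By a \emph{mean} we understand a $C^1$ function $\theta:(0,\infty)^2\to(0,\infty)$ which is symmetric, nondecreasing in each variable, homogeneous of degree one, and satisfies
\begin{equation}
\label{eqn:Boundary}
\theta(1,1)=1,\qquad \lim_{s\to0}\theta(1,s)=0.
\end{equation}
The main example is the logarithmic mean $\theta(s,t)=(s-t)/(\log s-\log t)$. We fix a mean $\theta$ throughout. Its partial derivatives are nonnegative, they equal $\frac12$ on the diagonal, and
\begin{equation}
\label{eqn:Euler}
s\,\partial_1\theta(s,t)+t\,\partial_2\theta(s,t)=\theta(s,t).
\end{equation}

Let $Q(a,b)\geq0$, $a\ne b$, be irreducible jump rates on a finite set $\X$, reversible with respect to a positive measure $\pi$. The generator is
\begin{equation*}
Lf(a)=\sum_{b\neq a}Q(a,b)(f(b)-f(a)).
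\end{equation*}
Let $\rho:\X\to(0,\infty)$ and $\psi:\X\to\mathbb{R}$. For an unordered pair $e=\{a,b\}$, oriented arbitrarily, put
\begin{equation*}
\pi_e=\pi(a)Q(a,b),\qquad \theta_e=\theta(\rho(a),\rho(b)),\qquad \nabla_e\psi=\psi(b)-\psi(a),
\end{equation*}
and
\begin{equation*}
\B_e=\pi_e\Big[\tfrac12(\nabla_e\psi)^2\big(\partial_1\theta\cdot L\rho(a)+\partial_2\theta\cdot L\rho(b)\big)-\theta_e\,\nabla_e\psi\,\nabla_eL\psi\Big],
\end{equation*}
where the derivatives of $\theta$ are evaluated at $(\rho(a),\rho(b))$. Set
\begin{equation*}
\A(\rho,\psi)=\sum_e\pi_e\theta_e(\nabla_e\psi)^2,\qquad \B(\rho,\psi)=\sum_e\B_e.
\end{equation*}
The \emph{curvature} of the chain is
\begin{equation*}
\kappa=\inf\frac{\B(\rho,\psi)}{\A(\rho,\psi)},
\end{equation*}
the infimum being over positive $\rho$ and nonconstant $\psi$. The ratio does not depend on the normalization of $\pi$ or $\rho$, and it is multiplied by $\tau$ when all rates are multiplied by $\tau$.

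For a reversible stochastic matrix $P$ we write $\kappa(P)$ for the curvature of the chain with generator $P-I$. For a regular graph $G$ we write $\kappa(G)$ for the curvature of its simple random walk. When $\theta$ is the logarithmic mean, $\kappa(P)$ is the entropic Ricci curvature: by \cite[Theorem 4.5]{EM}, it is the largest $\kappa$ for which entropy is $\kappa$-convex along geodesics of the discrete transport metric.

We say that $P$ is a \emph{quotient} of a connected $D$-regular graph $G$ if each vertex of $G$ can be given a \emph{type} in $\X$ so that every vertex of type $a$ has exactly $D\,P(a,b)$ neighbours of type $b$.

\begin{lem}
\label{lem:Quotient}
If $P$ is a quotient of $G$, then $\kappa(G)\leq\kappa(P)$.
\end{lem}

\begin{proof}
Regard functions on $\X$ as functions on $G$ which depend only on the type. The two generators agree on such functions. The distribution of the type of a uniformly random vertex is stationary for $P$, so we may take it to be $\pi$. The edges joining types $a\ne b$ then have total weight $\pi(a)P(a,b)$, and edges inside a type contribute nothing. Thus $\A$ and $\B$ take the same values on $G$ as on $\X$.
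\end{proof}

\section{Midpoint Pairings}
In this section we formulate a weighted version of Ricci flatness, give a criterion for checking it, and show how to pass from it to unweighted graphs.

\subsection{Pairings}
Suppose that for each vertex $x$ of a regular graph there is an array $(w_{yz})_{y,z\in N(x)}$ of vertices such that
\begin{equation}
\label{eqn:Array}
w_{yz}=w_{zy},\qquad w_{yy}=x,\qquad z\mapsto w_{yz}\ \text{ is a bijection }N(x)\to N(y).
\end{equation}
Then the graph is $(RS)$-Ricci flat. Indeed, index the maps $\eta$ by $N(x)$, and put $\eta_z(x)=z$ and $\eta_z(y)=w_{yz}$.

The weighted counterpart is as follows. Let $P$ be a reversible stochastic matrix on $\X$. A \emph{midpoint pairing} of $P$ at $a\in\X$ is a function $\Omega:\X^3\to[0,\infty)$ such that $\Omega(b,c,d)=\Omega(c,b,d)$ and
\begin{align}
\sum_d\Omega(b,c,d)&=P(a,b)P(a,c), \label{eqn:Pairs}\\
\sum_c\Omega(b,c,d)&=P(a,b)P(b,d). \label{eqn:Paths}
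\end{align}
We call $P$ \emph{flat} if it has rational entries and a rational midpoint pairing at every state. We call it \emph{strictly flat} if these pairings can be chosen strictly positive. In that case all entries of $P$ are positive.

\begin{lem}
\label{lem:Strict}
Let $P$ be flat and irreducible, with stationary distribution $\pi$. For rational $0<\tau<1$, the matrix $P_\tau(a,b)=(1-\tau)P(a,b)+\tau\pi(b)$ is strictly flat.
\end{lem}

\begin{proof}
The matrix $P_\tau$ is rational and reversible with respect to $\pi$. If $\Omega$ is a pairing of $P$ at $a$, then
\begin{multline*}
(1-\tau)^2\Omega(b,c,d)+\tau^2\pi(b)\pi(c)\pi(d)\\
+\tau(1-\tau)\big[P(a,b)\pi(c)P(c,d)+P(a,c)\pi(b)P(b,d)\big]
\end{multline*}
is positive and symmetric in $b,c$. Summing over $d$, or over $c$ and using $\pi P=\pi$, gives \eqref{eqn:Pairs} and \eqref{eqn:Paths} for $P_\tau$.
\end{proof}

\subsection{Completion}
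For a lazy chain, it is enough to specify a pairing on pairs of distinct genuine jumps.

\begin{lem}
\label{lem:Completion}
Let $Q$ be rational reversible rates, with total rate at most $2$ out of each state, and let $a\in\X$. Suppose we are given nonnegative rationals
\begin{equation*}
\omega(b,c,d)=\omega(c,b,d),\qquad \sigma(b,c)=\sigma(c,b),
\end{equation*}
for distinct $b,c\in\X\setminus\{a\}$ and $d\in\X$. Put $\sigma(b,a)=0$ and
\begin{equation*}
r(b,d)=Q(a,b)Q(b,d)-\sigma(b,d)-\sum_{c\notin\{a,b\}}\omega(b,c,d)\qquad(b\neq a,\ d\neq b).
\end{equation*}
Assume that
\begin{enumerate}
\item[(C1)] $\sum_d\omega(b,c,d)=Q(a,b)Q(a,c)$;
\item[(C2)] $r(b,d)\geq0$;
\item[(C3)] $\sum_{d\notin\{a,b\}}r(b,d)\leq Q(a,b)^2$.
\end{enumerate}
Then $P=I+\frac14L$ has a rational midpoint pairing at $a$.
\end{lem}

\begin{proof}
Let $b,c$ denote distinct states other than $a$. We define $\Omega$, symmetric in its first two arguments, by
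\begin{align*}
16\,\Omega(b,c,d)&=\omega(b,c,d) &&\text{for all } d,\\
16\,\Omega(b,b,d)&=r(b,d),\qquad 16\,\Omega(b,a,d)=\sigma(b,d) &&\text{for } d\notin\{a,b\},\\
16\,\Omega(b,a,a)&=16\,\Omega(a,a,b)=r(b,a),\qquad \Omega(b,b,a)=0.
\end{align*}
The remaining values $\Omega(b,b,b)$, $\Omega(b,a,b)$ and $\Omega(a,a,a)$ are chosen to make \eqref{eqn:Pairs} hold for the pairs $(b,b)$, $(b,a)$ and $(a,a)$. For the pair $(b,c)$, equation \eqref{eqn:Pairs} is (C1).

These three values are nonnegative. For the first, this is (C3). By (C2),
\begin{equation*}
r(b,a)+\sum_d\sigma(b,d)\leq Q(a,b)\sum_{d\ne b}Q(b,d)\leq2Q(a,b).
\end{equation*}
Since $P(a,a)\geq\frac12$, we have $16P(a,a)P(a,b)\geq2Q(a,b)$, which handles the second value. The third follows from $16P(a,a)^2\geq4\geq\sum_br(b,a)$.

It remains to check \eqref{eqn:Paths}. For $b\neq a$ and $d\neq b$ it is the definition of $r(b,d)$. For $d\neq a$, the symmetry of $\sigma$ gives
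\begin{equation*}
\sum_{c\in\X}\Omega(a,c,d)=\Omega(d,a,d)+\frac{r(d,a)}{16}+\sum_{c\notin\{a,d\}}\frac{\sigma(d,c)}{16}=P(a,a)P(a,d).
\end{equation*}
Thus \eqref{eqn:Paths} holds for every $b\in\X$ and every $d\neq b$. It then holds for $d=b$ as well, because both sides sum over $d$ to $P(a,b)$.
\end{proof}

We will call $Q(a,b)Q(b,d)$ the \emph{capacity} of the path $a\to b\to d$. The value $\omega(b,c,d)$ \emph{uses} capacity on the two paths through $b$ and through $c$, and $r(b,d)$ is the capacity left over. Note that nothing is charged to $b$ when $d=b$.

\subsection{Lifting}
We next remove the weights from the chain, at the price of a pairing that is still fractional. A \emph{fractional array} at a vertex $x$ of a graph is a nonnegative rational function $f(y,z,w)=f(z,y,w)$, defined for distinct $y,z\in N(x)$ and common neighbours $w\neq x$ of $y$ and $z$, such that
\begin{align}
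\sum_wf(y,z,w)&=1&&\text{for distinct }y,z\in N(x),\label{eqn:FracPairs}\\
\sum_zf(y,z,w)&=1&&\text{for }y\in N(x),\ w\in N(y)\setminus\{x\}.\label{eqn:FracPaths}
\end{align}
The proof below first solves these equations approximately, and then repairs the errors by small local changes. This strategy is familiar from fractional clique decompositions, see for instance \cite{BKLMO}.

\begin{prop}
\label{prop:Lift}
Every strictly flat $P$ is a quotient of a finite, connected, bipartite, regular graph with a fractional array at every vertex.
\end{prop}

\begin{proof}
Choose positive integers $m_a$ proportional to $\pi(a)$, and put
\begin{equation*}
k_{ab}=P(a,b)/m_b\in(0,1].
\end{equation*}
By reversibility, $k_{ab}=k_{ba}$. Let $\Lambda$ be a set with $m_a$ elements of each type $a$. We let $n\to\infty$ through integers for which all $nk_{ab}$ are integers. All estimates are uniform over the vertices involved, with constants depending only on $P$ and its pairings.

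\smallskip
\noindent\emph{The graph.} For $i,j\in\Lambda$ of types $a,b$, we choose a set $I_{ij}\subseteq\Z/n\Z$ of size $nk_{ab}$. The vertex set is $\{0,1\}\times\Lambda\times\Z/n\Z$, each vertex taking the type of its middle coordinate. We join $(0,i,h)$ to $(1,j,h')$ when $h'-h\in I_{ij}$. Every vertex of type $a$ has exactly $nm_bk_{ab}=nP(a,b)$ neighbours of type $b$, so the graph is $n$-regular with quotient $P$.

The sets can be chosen so that any $\ell\leq4$ distinct vertices on the same side, of types $b_1,\dots,b_\ell$, have
\begin{equation}
\label{eqn:Codegree}
(1+o(1))\,n\,m_d\,k_{b_1d}\cdots k_{b_\ell d}
\end{equation}
common neighbours of type $d$. To see this, first put each residue in $I_{ij}$ independently with probability $k_{ab}$. The adjacencies of one vertex to $\ell$ distinct vertices depend on distinct coin tosses, so the count has the stated mean. There are $O(n)$ tosses, and each changes the count by at most $4$. By the bounded differences inequality \cite{McDiarmid} and a union bound, with high probability all these counts, and all the sizes $|I_{ij}|$, lie within $n^{2/3}$ of their means. Now add or delete $O(n^{2/3})$ residues to make the sizes exact. This preserves \eqref{eqn:Codegree}. In particular, the graph is connected.

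\smallskip
\noindent\emph{An approximate array.} Fix a vertex $x$ of type $a$, and a positive pairing $\Omega$ at $a$. For $y,z,w$ of types $b,c,d$, put
\begin{equation*}
f_0(y,z,w)=\frac{\Omega(b,c,d)}{n\,m_d\,k_{bd}\,k_{cd}\,P(a,b)P(a,c)}.
\end{equation*}
This is symmetric in $y,z$ and bounded below by a positive multiple of $1/n$. By \eqref{eqn:Codegree} and \eqref{eqn:Pairs},
\begin{equation*}
\sum_wf_0(y,z,w)=(1+o(1))\sum_d\frac{\Omega(b,c,d)}{P(a,b)P(a,c)}=1+o(1).
\end{equation*}
For $w\neq x$ on the same side as $x$, the set $L_w=N(x)\cap N(w)$ has $(1+o(1))nP(a,c)k_{cd}$ elements of type $c$. Since $m_dk_{bd}=P(b,d)$, equation \eqref{eqn:Paths} gives, for $y\in L_w$,
\begin{equation*}
\sum_zf_0(y,z,w)=(1+o(1))\sum_c\frac{\Omega(b,c,d)}{P(a,b)P(b,d)}=1+o(1).
\end{equation*}

\smallskip
\noindent\emph{Repairing \eqref{eqn:FracPaths}.} Fix $w$, let $\ell=|L_w|$, and put $\Delta(y)=1-\sum_zf_0(y,z,w)$ for $y\in L_w$. Define
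\begin{equation*}
f_1(y,z,w)=\frac{\Delta(y)+\Delta(z)}{\ell-2}-\frac{\sum_{v\in L_w}\Delta(v)}{(\ell-1)(\ell-2)}.
\end{equation*}
The sum of $f_1(y,z,w)$ over $z\in L_w\setminus\{y\}$ is $\Delta(y)$. Hence $f_0+f_1$ satisfies \eqref{eqn:FracPaths} exactly. As $\ell$ has order $n$, we have $f_1=o(1/n)$.

\smallskip
\noindent\emph{Repairing \eqref{eqn:FracPairs}.} The error
\begin{equation*}
R(y,z)=1-\sum_w(f_0+f_1)(y,z,w)
\end{equation*}
is symmetric and $o(1)$. Its row sums vanish, since \eqref{eqn:FracPaths} gives
\begin{equation*}
\sum_{z\neq y}R(y,z)=(n-1)-|N(y)\setminus\{x\}|=0.
\end{equation*}
For an ordered quadruple $\mathbf v=(v_1,v_2,v_3,v_4)$ of distinct neighbours of $x$, let $T_{\mathbf v}$ be the function on unordered pairs which is $1$ on $\{v_1,v_2\}$ and $\{v_3,v_4\}$, is $-1$ on $\{v_2,v_3\}$ and $\{v_4,v_1\}$, and is $0$ elsewhere. We claim that
\begin{equation}
\label{eqn:Squares}
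\sum_{\mathbf v}R(v_1,v_2)\,T_{\mathbf v}(y,z)=2(n-1)(n-2)R(y,z).
\end{equation}
Indeed, the quadruples with $\{v_1,v_2\}=\{y,z\}$ contribute $2(n-2)(n-3)R(y,z)$. Because the row sums of $R$ vanish, those with $\{v_2,v_3\}=\{y,z\}$ contribute $2(n-3)R(y,z)$, as do those with $\{v_4,v_1\}=\{y,z\}$. For the same reason, those with $\{v_3,v_4\}=\{y,z\}$ contribute $4R(y,z)$. Adding these gives \eqref{eqn:Squares}.

Let $W_{\mathbf v}$ be the set of common neighbours of $v_1,\dots,v_4$ other than $x$. It has size of order $n$ by \eqref{eqn:Codegree}. Put
\begin{equation*}
f_2(y,z,w)=\frac1{2(n-1)(n-2)}\sum_{\mathbf v\,:\,w\in W_{\mathbf v}}\frac{R(v_1,v_2)\,T_{\mathbf v}(y,z)}{|W_{\mathbf v}|}.
\end{equation*}
Then $\sum_wf_2=R$ by \eqref{eqn:Squares}, and $\sum_zf_2=0$ because each $T_{\mathbf v}$ has zero row sums. Only $O(n^2)$ quadruples contribute to a given value, so $f_2=o(1/n)$.

Thus $f=f_0+f_1+f_2$ is rational and satisfies \eqref{eqn:FracPairs} and \eqref{eqn:FracPaths}. It is positive when $n$ is large.
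\end{proof}

\subsection{Rounding}
Write $G[t]$ for the graph obtained from $G$ by replacing each vertex by $t$ nonadjacent copies, and each edge by a complete bipartite graph. This operation turns fractional arrays into genuine ones. We need the following elementary fact about edge colourings.

\begin{lem}
\label{lem:Matchings}
If $\Gamma$ is a finite $s$-regular graph with $s$ even, then $\Gamma[4]$ is a disjoint union of $4s$ perfect matchings.
\end{lem}

\begin{proof}
By Petersen's theorem, $\Gamma$ is a disjoint union of $s/2$ two-factors. It therefore suffices to split $C[4]$ into eight perfect matchings when $C$ is a cycle $v_1\cdots v_\ell$. Index the copies of each vertex by the field $\F_4$. Choose nonzero $\lambda_1,\dots,\lambda_\ell\in\F_4$ with sum $0$. (Take all of them equal to $1$ if $\ell$ is even, and otherwise replace two of them by the other two nonzero elements.) Let $\mu_1=1$ and $\mu_i=0$ for $i>1$.

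For each $\xi\in\F_4$, consider the edges
\begin{equation*}
(v_i,\alpha)\sim(v_{i+1},\alpha+\lambda_i\xi+\mu_i),\qquad \alpha\in\F_4,\quad i\bmod\ell.
\end{equation*}
As $\xi$ varies, these form four two-factors which partition $C[4]$. In each of them, going once around $C$ adds $1$ to $\alpha$. All cycles therefore have even length $2\ell$, and each two-factor splits into two perfect matchings.
\end{proof}

\begin{thm}
\label{thm:Lift}
Every strictly flat $P$ is a quotient of a finite, connected, bipartite, $(RS)$-Ricci flat graph.
\end{thm}

\begin{proof}
Let $G$ be given by Proposition \ref{prop:Lift}. Let $s$ be an even common denominator of all its fractional arrays, and put $t=4s$. The graph $G[t]$ is connected and bipartite, and $P$ is a quotient of it. Index the copies of each vertex by $\Z/s\Z\times\F_4$. We construct an array \eqref{eqn:Array} at a copy $x^*$ of a vertex $x$ of $G$. Its rows and columns are indexed by the copies of the vertices in $N(x)$.

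For each $y\in N(x)$, fill the diagonal block belonging to $y$ with a symmetric Latin square whose symbols are the $t$ copies of $x$, and whose diagonal entries all equal $x^*$. Such a square exists because the complete graph of even order $t$ splits into $t-1$ perfect matchings.

Let $f$ be the fractional array at $x$. By \eqref{eqn:FracPairs}, for distinct $y,z\in N(x)$ we can partition $\Z/s\Z$ into sets
\begin{equation*}
J(y,z,w)=J(z,y,w),\qquad |J(y,z,w)|=s\,f(y,z,w).
\end{equation*}
For $w\neq x$ on the same side as $x$, let $\Gamma_w$ be the graph on $(N(x)\cap N(w))\times\Z/s\Z$ in which $(y,i)\sim(z,j)$ when $y\neq z$ and $i+j\in J(y,z,w)$. By \eqref{eqn:FracPaths}, $\Gamma_w$ is $s$-regular. By Lemma \ref{lem:Matchings}, $\Gamma_w[4]$ splits into $t$ perfect matchings, which we label by the $t$ copies of $w$.

Each cell outside the diagonal blocks is an edge of exactly one graph $\Gamma_w[4]$. Enter in that cell the label of the matching which contains it. The resulting array is symmetric, with diagonal $x^*$. The row of a copy of $y$ contains each copy of $x$ once, and each copy of each $w\in N(y)\setminus\{x\}$ once. This is \eqref{eqn:Array}.
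\end{proof}

\section{The counterexample}

\subsection{With weights}
We now construct a flat chain of very negative curvature. It has two states $x_0,x_1$ joined by a slow edge. From these states the chain falls quickly into a group $Z$, and from $Z$ into a further state $o$. The edge $\{x_0,x_1\}$ will carry almost all of $\A$, and the fall into $Z$ will stretch it.

Fix an integer $M\geq3$. We choose a power of two $N\geq2$, put $\delta=1/(3N)$, and then choose positive rationals $\zeta,\beta,\gamma,\varepsilon$, in this order, subject to
\begin{equation}
\label{eqn:Small}
\zeta\leq\frac\delta2,\qquad 2N^2\beta\leq\zeta,\qquad 4N\gamma\leq\zeta,\qquad \varepsilon\leq\min\Big\{\frac\gamma2,\frac\beta N\Big\},
\end{equation}
and
\begin{equation}
\label{eqn:Smaller}
\max\big\{2\beta\,\theta(1,1/N),\ 2\beta\,\theta(1,N\zeta),\ 4N\theta(1,4N\gamma),\ 2\theta(1,\varepsilon)\big\}\leq\frac{\beta}{200M^2}.
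\end{equation}
This is possible by \eqref{eqn:Boundary}: the four bounds in \eqref{eqn:Smaller} are conditions on $N$, $\zeta$, $\gamma$ and $\varepsilon$ respectively.

Let $H$ be an $\F_2$-vector space with $2N$ elements, and let $T$ be the complement of a hyperplane, so that $|T|=N$. Put $Z=\F_2\times H$. Define $q:Z\to\mathbb{Q}$ by
\begin{equation*}
q(0,h)=N\quad(h\neq0),\qquad q(1,t)=1/N\quad(t\in T),
\end{equation*}
with $q=0$ elsewhere. Its total mass $\bar q$ is at most $2N^2$, so \eqref{eqn:Small} implies
\begin{equation}
\label{eqn:Slack}
\beta\bar q\leq\zeta,\qquad\beta\bar q+\varepsilon\leq\delta.
\end{equation}
For $i\in\{0,1\}$, let $p_i$ be the probability measure on $Z$ with
\begin{equation*}
p_i(i,0)=\tfrac13,\qquad p_i(u,t)=\delta\quad(u\in\F_2,\ t\in T).
\end{equation*}
Every positive value of $p_i$ lies between $\delta$ and $\frac13$.

The state space is $\X=\{x_0,x_1\}\sqcup Z\sqcup\{o\}$. For distinct $z,w\in Z$, the rates are
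\begin{align*}
Q(x_0,x_1)&=Q(x_1,x_0)=\beta,& Q(z,w)&=\beta q(z+w),\\
Q(x_i,z)&=p_i(z),& Q(z,x_i)&=\varepsilon p_i(z),\\
Q(z,o)&=1-\delta,& Q(o,z)&=\gamma,
\end{align*}
and all other rates are zero. They are irreducible, and reversible with respect to
\begin{equation*}
\pi(x_i)=\varepsilon,\qquad\pi(z)=1,\qquad\pi(o)=(1-\delta)/\gamma.
\end{equation*}
The total rate out of each state is at most $2$. Let $P=I+\frac14L$.

\begin{prop}
\label{prop:Flat}
The matrix $P$ is flat.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:Completion} at each state. Values of $\omega$ and $\sigma$ which are not listed, even up to symmetry, are zero. Throughout, $j=1-i$.

\smallskip
\noindent\emph{The state $a=x_i$.} For distinct $z,z'\in Z$ and for $t\in T$, put
\begin{gather*}
\omega(z,z',o)=p_i(z)p_i(z'),\\
\omega\big(x_j,(i,0),(j,t)\big)=\omega\big(x_j,(j,t),(j,0)\big)=\omega\big(x_j,(i,t),(i,t)\big)=\beta\delta.
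\end{gather*}
The second line is $\beta$ times a coupling of $p_i$ with $p_j$. Hence (C1) holds, and the paths $x_i\to x_j\to w$, $w\in Z$, are used exactly to capacity. This gives (C2) and (C3) for $b=x_j$.

The same line uses $\beta\delta$ on each of the paths
\begin{equation*}
x_i\to(i,0)\to(j,t),\qquad x_i\to(j,t)\to(j,0),
\end{equation*}
whose capacities are $\beta/(3N)=\beta\delta$ and $\beta N\delta$. For $z$ in the support of $p_i$, the path $x_i\to z\to o$ has capacity $p_i(z)(1-\delta)$, of which $p_i(z)(1-p_i(z))$ is used. Thus (C2) holds for $b=z$. By \eqref{eqn:Slack},
\begin{equation*}
\sum_{d\notin\{a,z\}}r(z,d)\leq p_i(z)\big(p_i(z)-\delta+\beta\bar q+\varepsilon\big)\leq p_i(z)^2,
\end{equation*}
which is (C3).

\smallskip
\noindent\emph{A state $a=z\in Z$.} For distinct $w,w'\in Z\setminus\{z\}$, put
\begin{equation*}
\omega(w,w',w+w'+z)=Q(z,w)Q(z,w'),\qquad\omega(w,o,o)=Q(z,w)(1-\delta).
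\end{equation*}
Write $\varepsilon_i=\varepsilon p_i(z)$, so that $\varepsilon_0+\varepsilon_1\leq\varepsilon$. Choose $w^*\neq z$ with the same first coordinate as $z$ and with second coordinate in $T$. Then $Q(z,w^*)=\beta N$ and $p_0(w^*)=p_1(w^*)=\delta$. For $w\in Z\setminus\{z\}$, put
\begin{align*}
\omega(x_i,o,w)&=\varepsilon_ip_i(w),&\omega(x_i,o,z)&=\varepsilon_i(p_i(z)-\delta),\\
\omega(x_i,w^*,x_j)&=\varepsilon_i\beta,&\omega(x_i,w,z)&=\varepsilon_i\big(Q(z,w)-\beta\mathbf 1_{w=w^*}\big),\\
\omega(x_0,x_1,z)&=\varepsilon_0\varepsilon_1.
\end{align*}
These values are nonnegative, because $p_i(z)\geq\delta$ whenever $\varepsilon_i>0$, and they satisfy (C1). We check (C2) and (C3) for each neighbour $b$ of $z$.

Let $b=x_i$. The paths ending at $x_j$ or in $Z\setminus\{z\}$ are used exactly to capacity. The path returning to $z$ has capacity $\varepsilon_ip_i(z)$, and at most $\varepsilon_i(p_i(z)-\delta+\beta\bar q+\varepsilon)$ is used. This suffices by \eqref{eqn:Slack}.

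Let $b=w\in Z$, so that $Q(z,w)\geq\beta/N\geq\varepsilon$. The paths ending at $o$ or in $Z\setminus\{z,w\}$ are used exactly to capacity. The path returning to $z$ has capacity $Q(z,w)^2$, and at most $\varepsilon Q(z,w)$ is used. A path ending at $x_j$ is used only if $w=w^*$. In that case its capacity is $\beta N\varepsilon\delta=\varepsilon\beta/3$, and $\varepsilon_i\beta\leq\varepsilon\beta/3$ is used. The sum in (C3) is at most $\varepsilon Q(z,w)\leq Q(z,w)^2$.

Let $b=o$. Each path $z\to o\to d$, $d\in Z$, has capacity $(1-\delta)\gamma\geq\varepsilon$, and at most $\varepsilon_0+\varepsilon_1$ is used. The sum in (C3) is at most $4N\gamma(1-\delta)\leq(1-\delta)^2$.

\smallskip
\noindent\emph{The state $a=o$.} For distinct $z,z'\in Z$, put
\begin{equation*}
\omega(z,z',o)=\gamma^2,\qquad\sigma(z,z')=\gamma Q(z,z').
\end{equation*}
Then (C1) holds and $r(z,z')=0$. The path $o\to z\to o$ has capacity $\gamma(1-\delta)$, and at most $4N\gamma^2$ is used, so (C2) holds. The sum in (C3) is at most $\gamma\varepsilon\leq\gamma^2$.
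\end{proof}

\begin{prop}
\label{prop:Negative}
There are $\rho$ and $\psi$ for which the matrix $P$ satisfies
\begin{equation*}
\frac{\B(\rho,\psi)}{\A(\rho,\psi)}\leq-\frac{M-2}{8}.
\end{equation*}
\end{prop}

\begin{proof}
We compute with the rates $Q$, and divide by $4$ at the end. Identifying $\F_2$ with $\{0,1\}$, define
\begin{equation*}
\psi(x_0)=\psi(o)=0,\qquad\psi(x_1)=1,\qquad\psi(u,h)=3Mu,
\end{equation*}
and
\begin{equation*}
\rho(x_i)=\frac1\varepsilon,\qquad
\rho(u,h)=\begin{cases}1,&h=0,\\1/N,&h\in T,\\\zeta,&\text{otherwise},\end{cases}
\qquad\rho(o)=\gamma\sum_{z\in Z}\rho(z).
\end{equation*}
Thus $\zeta\leq\rho\leq1$ on $Z$, and $\rho(o)\leq4N\gamma\leq\zeta$.

We first observe that
\begin{equation}
\label{eqn:Inflow}
L\rho\leq3\rho.
\end{equation}
Indeed, $L\rho(x_i)\leq1-1/\varepsilon<0$ and $L\rho(o)\leq\rho(o)$. For $z\in Z$, we have
\begin{equation*}
L\rho(z)\leq\big(p_0(z)+p_1(z)\big)+\beta\bar q+\rho(o),
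\end{equation*}
and each of the three terms is at most $\rho(z)$.

Now consider the edge $e^*=\{x_0,x_1\}$. It has $\pi_{e^*}=\varepsilon\beta$, $\theta_{e^*}=1/\varepsilon$ and $\nabla_{e^*}\psi=1$. The mean of $\psi$ is $M$ under $p_0$ and $2M$ under $p_1$, so
\begin{equation*}
L\psi(x_0)=M+\beta,\qquad L\psi(x_1)=2M-1-\beta.
\end{equation*}
Both derivatives of $\theta$ equal $\frac12$ on this edge. Since $\beta,\varepsilon\leq\frac1{12}$, we get
\begin{equation}
\label{eqn:MainEdge}
\B_{e^*}\leq\frac{\varepsilon\beta}2\Big(1-\frac1\varepsilon\Big)-\beta(M-1-2\beta)\leq-\beta(M-1).
\end{equation}

Let $S$ be the sum of $\pi_e\theta_e$ over all edges $e\neq e^*$ with $\nabla_e\psi\neq0$. Inside $Z$, such an edge has the form $\{(0,h),(1,h')\}$ with $h+h'\in T$, and has $\pi_e=\beta/N$. Exactly one of $h,h'$ lies in $T$. For $2N$ of these edges the other one is $0$, and for the remaining $2N(N-1)$ edges it is not. The edges inside $Z$ therefore contribute
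\begin{equation*}
2\beta\,\theta(1,1/N)+2\beta(N-1)\,\theta(1/N,\zeta)\leq2\beta\,\theta(1,1/N)+2\beta\,\theta(1,N\zeta).
\end{equation*}
The edges between $Z$ and $o$ contribute at most $4N\theta(1,4N\gamma)$. The edges between $\{x_0,x_1\}$ and $Z$ contribute at most $2\varepsilon\,\theta(1/\varepsilon,1)=2\theta(1,\varepsilon)$. By \eqref{eqn:Smaller},
\begin{equation*}
S\leq\frac\beta{50M^2}.
\end{equation*}

On any edge we have $|\nabla_e\psi|\leq3M$. Since the total rates are at most $2$, we also have $|\nabla_eL\psi|\leq12M$. By \eqref{eqn:Inflow} and \eqref{eqn:Euler},
\begin{equation*}
\B_e\leq\pi_e\theta_e\Big(\frac32\cdot9M^2+36M^2\Big)\leq50M^2\pi_e\theta_e,
\end{equation*}
and $\B_e=0$ if $\nabla_e\psi=0$. Together with \eqref{eqn:MainEdge}, this yields
\begin{equation*}
\B(\rho,\psi)\leq-\beta(M-2),\qquad0<\A(\rho,\psi)\leq\beta+9M^2S\leq2\beta.
\end{equation*}
The ratio is thus at most $-(M-2)/2$ for $Q$, and at most $-(M-2)/8$ for $P$.
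\end{proof}

\begin{remark}
The free corner is used in the pairings at $x_0$ and $x_1$. Seen from $x_0$, the edge $e^*$ is carried across $Z$ by the edges from $(0,0)$ to $(1,t)$. Seen from $x_1$, it is carried by the different edges from $(1,0)$ to $(0,t)$. In both cases $\rho$ drops by a factor $N$ along these edges, so a mean satisfying \eqref{eqn:Boundary} gives them almost no weight. The arithmetic mean gives them weight at least $\frac12$.
\end{remark}

\subsection{Without weights}
It remains to combine the weighted example with the lifting theorem. Theorem \ref{thm:Main} is the case of the logarithmic mean in the following statement.

\begin{thm}
\label{thm:General}
For every mean $\theta$ and every $K>0$, there is a finite, connected, bipartite, $(RS)$-Ricci flat graph $G$ with $\kappa(G)<-K$.
\end{thm}

\begin{proof}
Choose $M$ with $(M-2)/8>K$, and let $P,\rho,\psi$ be as above. By Proposition \ref{prop:Flat} and Lemma \ref{lem:Strict}, the matrix $P_\tau$ is strictly flat for every rational $0<\tau<1$. With $\rho$ and $\psi$ fixed, the ratio $\B/\A$ for $P_\tau$ is continuous at $\tau=0$. Proposition \ref{prop:Negative} therefore gives $\kappa(P_\tau)<-K$ for small $\tau$.

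By Theorem \ref{thm:Lift}, such a $P_\tau$ is a quotient of a finite, connected, bipartite, $(RS)$-Ricci flat graph $G$. By Lemma \ref{lem:Quotient},
\begin{equation*}
\kappa(G)\leq\kappa(P_\tau)<-K.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The graphs obtained in this way have very large degree. We do not know the least degree of a Ricci flat graph of negative entropic curvature, nor whether such a graph can be a Cayley graph.
\end{remark}

\begin{thebibliography}{11}

\bibitem{BKLMO}
B. Barber, D. K\"uhn, A. Lo, R. Montgomery, D. Osthus,
\textit{Fractional clique decompositions of dense graphs and hypergraphs},
J. Combin. Theory Ser. B \textbf{127} (2017), 148--186.

\bibitem{CY}
F. R. K. Chung, S.-T. Yau,
\textit{Logarithmic Harnack inequalities},
Math. Res. Lett. \textbf{3} (1996), 793--812.

\bibitem{CKKLP}
D. Cushing, S. Kamtue, R. Kangaslampi, S. Liu, N. Peyerimhoff,
\textit{Curvatures, graph products and Ricci flatness},
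J. Graph Theory \textbf{96} (2021), 522--553.

\bibitem{EM}
M. Erbar, J. Maas,
\textit{Ricci curvature of finite Markov chains via convexity of the entropy},
Arch. Ration. Mech. Anal. \textbf{206} (2012), 997--1038.

\bibitem{EMT}
M. Erbar, J. Maas, P. Tetali,
\textit{Discrete Ricci curvature bounds for Bernoulli-Laplace and random transposition models},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{24} (2015), 781--800.

\bibitem{FM}
M. Fathi, J. Maas,
\textit{Entropic Ricci curvature bounds for discrete interacting systems},
Ann. Appl. Probab. \textbf{26} (2016), 1774--1806.

\bibitem{KLMP}
S. Kamtue, S. Liu, F. M\"unch, N. Peyerimhoff,
\textit{Entropic curvature not comparable to other curvatures -- or is it?},
\textsf{arXiv:2404.04581}.

\bibitem{McDiarmid}
C. McDiarmid,
\textit{On the method of bounded differences},
Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. 141, 1989, 148--188.

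\bibitem{Mielke}
A. Mielke,
\textit{Geodesic convexity of the relative entropy in reversible Markov chains},
Calc. Var. Partial Differential Equations \textbf{48} (2013), 1--31.

\bibitem{Ollivier}
Y. Ollivier,
\textit{Ricci curvature of Markov chains on metric spaces},
J. Funct. Anal. \textbf{256} (2009), 810--864.

\bibitem{RS}
M.-K. von Renesse, K.-T. Sturm,
\textit{Transport inequalities, gradient estimates, entropy and Ricci curvature},
Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.

\end{thebibliography}

\end{document}
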